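\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\cc}{\textsc{Correlation Clustering}}
\newcommand{\occ}{\textsc{Overlapping Correlation Clustering}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Constant-Factor Approximations for\\ Overlapping Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a complete graph with a sign on every edge and an integer $p$, the \occ{} problem asks for clusters, at most $p$ through each vertex, that minimize the number of $+$edges lying in no cluster plus the number of $-$edges lying in some cluster. The case $p=1$ is \cc, which has long had constant-factor approximations. The general problem was introduced by Bonchi, Gionis, and Ukkonen~\cite{BGU13}. To our knowledge, no approximation guarantee was known for any $p\ge2$, even if vertices may join more than $p$ clusters.

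We give, for every fixed $p$, a deterministic polynomial-time algorithm whose cost is within a constant factor of the optimum and which puts each vertex in a constant number of clusters. Both constants depend only on $p$. For $p\ge4$, additional clusters are unavoidable unless $\mathrm{P}=\mathrm{NP}$. For $p=2$ we show that they are not needed, and obtain a true constant-factor approximation. We also obtain constant-factor approximations for turning a graph into a line graph by edge edits or by edge deletions. The algorithms round a Sherali-Adams relaxation with a sequence of pivots.
\end{abstract}

\section{Introduction}

Clustering from pairwise judgments of similarity is a basic task in data analysis. Its standard formulation is \cc, due to Bansal, Blum, and Chawla~\cite{BBC04}, which looks for a partition that contradicts as few judgments as possible. A partition is often too rigid: a person belongs to several communities, and a protein has several functions. Bonchi, Gionis, and Ukkonen~\cite{BGU13} therefore proposed \occ. We study its set-intersection version, with no limit on the total number of clusters. The input is a complete graph on a set $V$ of $n$ vertices whose edges carry signs $+$ and $-$. A solution gives each vertex $v$ a set $\ell(v)$ of at most $p$ labels. A $+$edge $uv$ is violated if $\ell(u)\cap\ell(v)=\emptyset$, and a $-$edge is violated if $\ell(u)\cap\ell(v)\neq\emptyset$. The cost is the number of violated edges, and $\opt_p$ is its minimum.

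The case $p=1$ is well understood. The first constant ratio appeared in~\cite{BBC04}. Charikar, Guruswami, and Wirth~\cite{CGW05} obtained ratio $4$ and showed that the problem is APX-hard. Pivot algorithms lowered the ratio to $2.5$~\cite{ACN08} and then to $2.06$~\cite{CMSY15}. Stronger relaxations have since brought it just below $4/3$~\cite{AK26}.

Much less is known for $p\ge2$. The algorithms of~\cite{BGU13} are local search heuristics with no bound on the ratio. An obstacle appears already at cost zero. We have $\opt_p=0$ exactly when the $+$edges form the intersection graph of sets of size at most $p$. Poljak, R\"odl, and Turz\'ik~\cite{PRT81} proved that recognizing these graphs is NP-complete for every fixed $p\ge4$. For such $p$, no finite ratio is achievable with $p$ labels per vertex unless $\mathrm{P}=\mathrm{NP}$.

This leaves two natural questions. Is a constant ratio possible for every $p$ if the number of labels per vertex may grow to a larger constant? And is it possible with no additional labels when $p=2$? We answer both positively.

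\begin{theorem}\label{thm:main}
For every $p\ge1$ there are constants $f(p)$ and $\alpha(p)$ and a deterministic algorithm, running in time $n^{O_p(1)}$, that returns a labeling with at most $f(p)$ labels per vertex and cost at most $\alpha(p)\cdot\opt_p$.
\end{theorem}

\begin{theorem}\label{thm:two}
There is a deterministic polynomial-time algorithm that returns a labeling with at most two labels per vertex and cost $O(\opt_2)$.
\end{theorem}

The problem with $p=2$ is APX-hard (Remark~\ref{rem:hard}), so Theorem~\ref{thm:two} determines its approximability up to the value of the constant. That problem is the same as editing a graph into the line graph of a multigraph. Our proof also covers the classical problems in which the target is the line graph of a simple graph.

\begin{theorem}\label{thm:line}
\textsc{Line Graph Editing} and \textsc{Line Graph Edge Deletion} have deterministic polynomial-time $O(1)$-approximation algorithms.
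\end{theorem}

We have not optimized constants or running times. The ratios we prove for Theorems~\ref{thm:two} and~\ref{thm:line} are $15795$ and $1845$, and $f(p)$ and $\alpha(p)$ are towers of exponentials of constant height. We do not decide whether additional labels are needed for $p=3$.

All three algorithms first \emph{erase} the edges on which a Sherali-Adams solution pays a noticeable amount. Any bounded set of the remaining edges can be satisfied exactly. Two techniques turn this local consistency into a global labeling.

\begin{itemize}
\item We choose pivots one at a time, and a vertex takes information from them only until it meets one across an erased edge. At each moment, the vertex has a set of incident edges that are still in doubt. Suppose that the other end of a doubtful edge can become the next pivot only a bounded number of times. Then the edges that remain in doubt at the end can be charged to the erased edges. This extends the pivot analysis of~\cite{ACN08}, in the deterministic form of van Zuylen and Williamson~\cite{vZW09}, with a mistake bound in the sense of Littlestone~\cite{Lit88}. See Section~\ref{sec:pivots}.

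\item A vertex can lie in unboundedly many maximal cliques even when $\opt_2=0$, as in the line graph of a complete graph. So the edges at a vertex must agree on a few of these cliques. Each $+$edge repeatedly conditions the Sherali-Adams solution on sharing its label with a pivot, and the outcome is summarized by a short \emph{signature}. We prove that only boundedly many signatures occur at any vertex, although different edges see different numbers of pivots. See Sections~\ref{sec:algo} and~\ref{sec:analysis}.
\end{itemize}

Our relaxation is the analogue, for label sets, of the relaxation over local partitions of Cohen-Addad, Lee, and Newman~\cite{CLN22}. They combined pivots with the conditioning technique of~\cite{BRS11,RT12}. We bound the number of conditioning steps by excluding the semi-ladders of Fabia\'nski et al.~\cite{FPST19}. That step is related to the way Malliaris and Shelah~\cite{MS14} find homogeneous sets in stable graphs.

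\subsection{Further Related Work}

The least $p$ with $\opt_p=0$ is the local clique cover number of the graph of $+$edges~\cite{JMO12}. Li et al.~\cite{LDPM17} study overlapping clustering through its connection with intersection representations. Bonchi et al.~\cite{BGU13} also consider a Jaccard objective and a bound on the total number of labels, which we do not treat.

Other models of overlap lead to different problems. Fellows et al.~\cite{FGKNU11} bound the number of maximal cliques through a vertex or an edge and study parameterized complexity. Bentert et al.~\cite{BCDRS24} give a $7$-approximation on complete graphs when vertices may be split at unit cost. There, overlap is paid for in the objective and is not bounded at each vertex.

\textsc{Line Graph Edge Deletion} was shown to be NP-complete by Yannakakis~\cite{Yan81}, and Eiben and Lochet~\cite{EL20} gave a polynomial kernel for it. The editing version has been approached by integer programming~\cite{KKO25}. We know of no earlier constant-factor approximation for either problem.

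\section{Preliminaries}

A \emph{$p$-labeling} of $S\subseteq V$ gives each vertex of $S$ exactly $p$ labels. This loses nothing, since a smaller set can be padded with \emph{private} labels, which no other vertex holds.

The input of~\cite{BGU13} may also consist of similarities $s_{uv}\in[0,1]$. A pair then costs $1-s_{uv}$ if it shares a label and $s_{uv}$ otherwise. Rounding each $s_{uv}$ to the nearer of $0$ and $1$ changes the cost of every labeling by at most the optimum. Hence a ratio $\alpha$ for signs gives the ratio $2\alpha+1$ for similarities, and we consider only signs.

\subsection{The Sherali-Adams Relaxation}\label{sec:sa}

Fix an integer $k\ge2$. For every $S\subseteq V$ with $|S|\le2k$, the relaxation has a probability distribution $\mu_S$ over the $p$-labelings of $S$, taken up to renaming labels. For $T\subseteq S$, the marginal of $\mu_S$ on $T$ must equal $\mu_T$. The objective is to minimize the sum, over all edges, of the probability that the edge is violated. This is a linear program of size $n^{O_{p,k}(1)}$ and value at most $\opt_p$. Fix an optimal solution.

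Let $X$ be the set of edges that are violated with probability at least $1/k$. We call these edges \emph{erased} and all others \emph{firm}. We write
\[
u\sim v \ \text{ if $u=v$ or $uv$ is a firm $+$edge},\qquad
u\perp v \ \text{ if $uv$ is a firm $-$edge}.
\]
Let $X[U]$ be the set of erased edges inside $U\subseteq V$.

\begin{lemma}\label{lem:erase}
We have $|X|\le k\cdot\opt_p$. Any set of at most $k$ firm edges is satisfied by some $p$-labeling.
\end{lemma}
\begin{proof}
Each erased edge contributes at least $1/k$ to the objective. For the second statement, let $S$ be the set of endpoints and apply the union bound in $\mu_S$.
\end{proof}

Put $L=\binom{2p}{p}+1$. A \emph{ladder} of length $m$ consists of vertices $a_1,\dots,a_m$ and $b_1,\dots,b_m$ with $a_i\perp b_i$ for all $i$ and $a_i\sim b_j$ for all $i<j$.

\begin{lemma}\label{lem:ladder}
Let $k\ge L^2$. Every ladder has length less than $L$. Moreover, if $v_1,\dots,v_m$ are pairwise $\perp$ and some vertex $r$ has $r\sim v_i$ for all $i$, then $m\le p$.
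\end{lemma}
\begin{proof}
We use the skew Bollob\'as theorem~\cite{Fra82}. It says that if $A_1,\dots,A_m,B_1,\dots,B_m$ are $p$-element sets with $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for all $i<j$, then $m\le\binom{2p}{p}$. A ladder of length $L$ involves at most $L^2$ firm edges. A labeling that satisfies them would contradict this theorem.

A counterexample to the second statement with $m=p+1$ involves at most $\binom{p+2}{2}\le L^2$ firm edges. In a labeling that satisfies them, the $p$-element set $\ell(r)$ meets $p+1$ pairwise disjoint sets, which is impossible.
\end{proof}

For a nonempty set $A$ with $|A|\le2k$, let
\[
y(A)=\E_{\ell\sim\mu_A}\Big|\bigcap_{v\in A}\ell(v)\Big|
\]
be the expected number of labels common to $A$. Enlarging $A$ cannot increase $y(A)$. If $e$ is a firm $+$edge, viewed as a set of two vertices, then $y(e)\ge1/2$. If $A$ contains vertices $u\perp v$, then $y(A)<p/k$.

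\subsection{Pivot Sequences}\label{sec:pivots}

Let $U\subseteq V$ have positive integer weights $w_u$. An edge $uv$ has weight $w_uw_v$, and $w(\cdot)$ denotes the total weight of a set of vertices or edges. All weights are $1$ until Section~\ref{sec:two}.

Let $R$ be a sequence of vertices of $U$. A vertex $z\in U$ is \emph{alive} for $R$ if it has no erased edge to $R$. It is a \emph{candidate} for $R$ if it is alive and not in $R$. A \emph{run} starts with the empty sequence and appends one candidate at a time until no candidate remains. The appended vertices are the \emph{pivots}. All edges between pivots are firm, so pivots stay alive.

Given a run, let $R_z$ be the longest prefix for which $z$ is alive. For an edge $e=zx$, let $R_e$ be the shorter of $R_z$ and $R_x$.

A \emph{rule} specifies, for each sequence $R$ that can occur in a run and each candidate $z$, a set $D_R(z)$ of candidates joined to $z$ by firm edges. These are the edges at $z$ that are in doubt. A step that appends a vertex of $D_R(z)$ to $R$ is a \emph{hit} for $z$. A firm edge is \emph{lost} if it can be written as $zx$, where $z$ is not a pivot and $x\in D_{R_z}(z)$.

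Suppose that neither endpoint of an edge $e$ lies in $R_e$. Then both are candidates for $R_e$, so the run continues. The next pivot has an erased edge to one endpoint $z$, which therefore never becomes a pivot. Thus every edge $e$ is of one of two types.
\begin{itemize}
\item[(T1)] An endpoint of $e$ lies in $R_e$.
\item[(T2)] We can write $e=zx$, where $z$ is not a pivot, $R_z=R_e$, and $x$ is a candidate for $R_e$. If $e$ is firm and not lost, then $x\notin D_{R_e}(z)$.
\end{itemize}

The next lemma is our charging argument. We prove it in Section~\ref{sec:details}.

\begin{lemma}\label{lem:pivot}
Suppose that a rule is computable in polynomial time, and that in every run each vertex has at most $c$ hits. Then one can find, in deterministic polynomial time, a run whose lost edges have weight at most $2c\cdot w(X[U])$.
\end{lemma}

\section{Algorithm}\label{sec:algo}

This section describes the algorithm for Theorem~\ref{thm:main}. Define
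\[
\theta_0=\frac12,\qquad m_j=\frac{2p}{\theta_j},\qquad \theta_{j+1}=\frac{\theta_j}{m_j},\qquad
k=\frac{p}{\theta_{L+1}},\qquad M=(L+1)\,2^{m_L+L^2}.
\]
The numbers $m_j$ and $k$ are integers. Since $1/\theta_L\ge2^{2^L}$ and $k=p\,m_L/\theta_L$, we have $k\ge L^2$ and $k\ge(L+3)m_L$. So Lemma~\ref{lem:ladder} applies, and $y$ is defined on every set used below.

\subsection{Signatures}

A set $P$ \emph{implies} a vertex $v$ if $P\neq\emptyset$ and there is no $u\in V$ such that $u\perp v$ and $u\sim r$ for all $r\in P$. A set implies each of its own elements, and a superset of $P$ implies everything that $P$ does.

Let $Q$ be a set of pivots. Scan $Q$ in the order of the run, and keep each element that is not implied by the elements kept so far. The kept elements form the \emph{signature} $\sigma(Q)$. It implies every element of $Q$. If $Q$ is an initial segment of $Q'$, then $\sigma(Q)$ is an initial segment of $\sigma(Q')$.

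We also need a closure operation that depends on the current prefix $R$. For nonempty $P\subseteq R$, let
\begin{align*}
N_R(P)&=\{u \text{ alive for } R:\ u\sim r \text{ for all } r\in P\},\\
\cl_R(P)&=\{r\in R:\ r\sim u \text{ for all } u\in N_R(P)\},
\end{align*}
and let $\cl_R(\emptyset)=\emptyset$. Note that $P\subseteq\cl_R(P)$. Alive vertices have only firm edges to $R$. Hence, if $P\ne\emptyset$ and $r\in R\setminus\cl_R(P)$, then $r\perp u$ for some $u\in N_R(P)$.

A \emph{state} is a pair $s=(R,e)$, where $R$ is a prefix of a run on $V$ and $e$ is a firm $+$edge whose endpoints are alive for $R$. Given $s$, start with $P=\emptyset$. While some $r\in R\setminus\cl_R(P)$ satisfies
\[
y(e\cup P\cup\{r\})\ge\theta_{|P|+1},
\]
add the earliest such $r$ to $P$. Let $P_s$ be the final set, and call $|P_s|$ the \emph{level} of $s$. Claim~\ref{clm:state} below shows that the level is at most $L$. Put
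\[
A_s=e\cup P_s,\qquad Q_s=\cl_R(P_s),\qquad \sigma_s=\sigma(Q_s).
\]

\subsection{Rounding Algorithm}

The algorithm groups the $+$edges by signature. A vertex that is implied by the signature of its group has no firm $-$edge to the rest of the group, so it can share a label with all of it. We therefore regard an edge as doubtful as long as its signature does not imply its other end:
\begin{equation}\label{eq:rule}
D_R(z)=\{x\ne z \text{ a candidate for } R:\ x\sim z \text{ and } \sigma_{(R,zx)} \text{ does not imply } x\}.
\end{equation}
The remaining vertices of a group may have many $-$edges among them. We separate those with the following lemma, which is proved in Section~\ref{sec:details}.

\begin{lemma}\label{lem:cells}
Let $U\subseteq V$, and suppose that some $r_0\in V$ has $r_0\sim u$ for all $u\in U$. In deterministic polynomial time, one can partition $U$ into at most $2^{L+p}$ cells so that at most $2p\,|X[U]|$ firm $-$edges lie inside cells.
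\end{lemma}

\begin{algorithm}[h]
\caption{Rounding for \occ.}\label{alg:main}
Solve the relaxation of Section~\ref{sec:sa} and compute $X$\;
Find a run on $V$ by Lemma~\ref{lem:pivot}, using rule~\eqref{eq:rule}\;
Give each firm $+$edge $e$ that is not lost the signature $\sigma_{(R_e,e)}$\label{line:sig}\;
\ForEach{signature $\sigma$ given to some edge}{
  $V_\sigma\gets$ the set of endpoints of the edges with signature $\sigma$\;
  $W_\sigma\gets$ the set of vertices of $V_\sigma$ that are implied by $\sigma$\;
  Partition $V_\sigma$ into cells by Lemma~\ref{lem:cells}\;
  For each cell $C$, give a new label to all vertices of $C\cup W_\sigma$\;
}
\end{algorithm}

\section{Analysis}\label{sec:analysis}

We now show that Algorithm~\ref{alg:main} proves Theorem~\ref{thm:main}.

\subsection{Basic Properties of States}

\begin{claim}\label{clm:state}
Every signature has at most $L$ elements. Every state $s=(R,e)$ has level $j\le L$, and the following hold.
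\begin{enumerate}
\item[(a)] $y(A_s)\ge\theta_j$.
\item[(b)] Every $r\in R$ with $y(A_s\cup\{r\})\ge\theta_{j+1}$ lies in $Q_s$.
\item[(c)] If $v\in e$ and $r\in Q_s$, then $v\sim r$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $r_1,\dots,r_m$ be the elements of a signature, or of $P_s$, in the order in which they were added. In both cases, for each $i\ge2$ there is a vertex $b_i$ with $b_i\perp r_i$ and $b_i\sim r_1,\dots,r_{i-1}$. So $r_2,\dots,r_m$ and $b_2,\dots,b_m$ form a ladder, and $m\le L$.

Property (a) holds at the start because $y(e)\ge1/2$, and each addition preserves it. Property (b) is the stopping condition. For (c), we may assume that $P_s\ne\emptyset$. Since $y(A_s)\ge\theta_L\ge p/k$, no two vertices of $A_s$ are $\perp$. The endpoints of $e$ are alive, so they lie in $N_R(P_s)$. This gives (c).
\end{proof}

\subsection{Handling Many States at One Vertex}

Two states $s,s'$ \emph{overlap} if they have the same level $j$ and $y(A_s\cup A_{s'})\ge\theta_{j+1}$. The following lemma bounds both the number of hits and the number of labels.

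\begin{lemma}\label{lem:key}
Consider $M$ states whose prefixes come from one run and whose edges contain a common vertex $v$. Then two of them overlap and have the same signature.
\end{lemma}
\begin{proof}
At least $2^{m_L+L^2}$ of the states have the same level $j$. We first show that among any $m_j$ of these, two overlap. Let $A_1,\dots,A_{m_j}$ be their sets. In any labeling of $A_1\cup\dots\cup A_{m_j}$, the set $I_i$ of labels common to $A_i$ is contained in $\ell(v)$. Therefore
\[
p\ge\sum_i|I_i|-\sum_{i<i'}|I_i\cap I_{i'}|.
\]
If no two of the states overlap, taking expectations gives
\[
p> m_j\theta_j-\frac{m_j^2}{2}\,\theta_{j+1}=2p-p=p,
\]
a contradiction.

By Ramsey's theorem, a graph with at least $2^{a+b-2}$ vertices has an independent set of size $a$ or a clique of size $b$. So there are $L^2+1$ states that overlap pairwise. Number them so that their prefixes satisfy $R_1\subseteq R_2\subseteq\cdots$, and write $P_i$, $A_i$, $Q_i$ for their sets. It suffices to show that they have at most $L^2$ distinct signatures. If $j=0$, all signatures are empty. So let $j\ge1$, and put $N_i=N_{R_i}(P_i)$.

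Let $i<i'$. Each $r\in P_i$ lies in $R_{i'}$ and satisfies $y(A_{i'}\cup\{r\})\ge y(A_{i'}\cup A_i)\ge\theta_{j+1}$. Claim~\ref{clm:state}(b) gives $P_i\subseteq Q_{i'}$. A vertex alive for $R_{i'}$ is also alive for $R_i$, so $N_{i'}\subseteq N_i$. It follows that
\[
Q_1\subseteq Q_2\subseteq\cdots.
\]

Call $i$ a \emph{break} if $Q_{i+1}\cap R_i\ne Q_i$. For each break, choose $a_i\in(Q_{i+1}\cap R_i)\setminus Q_i$ and $b_i\in N_i$ with $a_i\perp b_i$. If $i<i'$ are breaks, then $a_i\in Q_{i+1}\subseteq Q_{i'}$, so $a_i\sim b_{i'}$. These vertices form a ladder. Hence there are fewer than $L$ breaks, and they cut the list of states into at most $L$ blocks.

Inside a block, each $Q_i$ is an initial segment of the next one, and so the same holds for the signatures. Each signature has between $1$ and $L$ elements. A block therefore has at most $L$ distinct signatures, and there are at most $L^2$ in total.
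\end{proof}

\begin{claim}\label{clm:hits}
Under rule~\eqref{eq:rule}, every vertex has fewer than $M$ hits in every run.
\end{claim}
\begin{proof}
A hit for $z$ that appends $x$ to $R$ defines the state $(R,zx)$. Suppose that there are $M$ hits. By Lemma~\ref{lem:key}, two of these states, $s=(R,zx)$ and $s'=(R',zx')$, overlap and have the same signature. Let $j$ be their level, and let $s$ be the earlier one, so that $x\in R'$.

Since $x\in A_s$, we have $y(A_{s'}\cup\{x\})\ge\theta_{j+1}$. By Claim~\ref{clm:state}(b), $x\in Q_{s'}$. So $x$ is implied by $\sigma_{s'}=\sigma_s$, which contradicts $x\in D_R(z)$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{clm:hits} and Lemma~\ref{lem:pivot}, at most $2M|X|$ edges are lost.

Let $e$ be an edge that receives a signature $\sigma$ in Line~\ref{line:sig}, and let $s=(R_e,e)$. We claim that $\sigma$ implies an endpoint of $e$. For type (T2), this follows from~\eqref{eq:rule}. For type (T1), an endpoint $x\in R_e$ has $A_s\cup\{x\}=A_s$. So $x\in Q_s$ by Claim~\ref{clm:state}(a) and (b), and $\sigma$ implies $x$.

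In particular, $\sigma$ is nonempty. By Claim~\ref{clm:state}(c), we have $u\sim r$ for all $u\in V_\sigma$ and $r\in\sigma$. Thus Lemma~\ref{lem:cells} applies to $V_\sigma$, and no vertex of $W_\sigma$ has a firm $-$edge to $V_\sigma$.

By Lemma~\ref{lem:key}, each vertex lies in fewer than $M$ of the sets $V_\sigma$. So it receives at most $f(p)=2^{L+p}M$ labels.

It remains to bound the cost. An edge with signature $\sigma$ has one endpoint in $W_\sigma$ and the other in some cell of $V_\sigma$, so it is satisfied. A violated firm $-$edge lies inside a cell of some $V_\sigma$. The number of such edges is at most $\sum_\sigma2p\,|X[V_\sigma]|\le2pM|X|$. Adding the erased and the lost edges, the cost is at most
\[
(1+2M+2pM)\,|X|\le(1+2M+2pM)\,k\cdot\opt_p .
\]
Every step is deterministic and takes time $n^{O_p(1)}$.
\end{proof}

\section{Rounding with Two Labels}\label{sec:two}

In this section $p=2$, and we prove Theorems~\ref{thm:two} and~\ref{thm:line}. A \emph{model} of $Z\subseteq V$ is a $2$-labeling of $Z$ that satisfies all firm edges in $Z$ and gives different vertices different label sets. We identify models that differ only by a renaming of labels. A set $U$ is \emph{locally simple} if each of its subsets with at most $10$ vertices has a model.

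\begin{lemma}\label{lem:merge}
Let $k=135$. In polynomial time, one can find a locally simple set $U\subseteq V$ and a map $\pi$ from $V$ onto $U$ such that the following hold for the weights $w_u=|\pi^{-1}(u)|$.
\begin{itemize}
\item $w(X[U])\le4|X|$.
\item If a labeling $\ell$ of $U$ violates firm edges of total weight $\lambda$, then $\ell\circ\pi$ has cost at most $\lambda+5|X|$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:round}
If $U$ is locally simple, then one can find in polynomial time a $2$-labeling of $U$ whose violated firm edges have weight at most $28\,w(X[U])$.
\end{lemma}

Together, these lemmas give a $2$-labeling of cost at most $(28\cdot4+5)|X|\le15795\cdot\opt_2$. This proves Theorem~\ref{thm:two}.

\subsection{Merging Vertices}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
A vertex $s$ \emph{distinguishes} $u$ and $v$ if $s\sim u$ and $s\perp v$, or vice versa. We allow $s\in\{u,v\}$.

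We define $\pi$ in batches. Let $W$ be the set of vertices on which $\pi$ is not yet defined. For $v\in W$, put
\[
a(v)=|\{x\in W: vx\in X\}|,\qquad b(v)=|\{x\notin W: v\pi(x)\in X\}|.
\]
Choose $u\in W$ that minimizes $2a(u)+b(u)$ and add it to $U$. Set $\pi(v)=u$ for every $v\in W$ such that no vertex of $V$ distinguishes $u$ and $v$. This includes $v=u$. Repeat until $W$ is empty.

Any two vertices of $U$ are distinguished by some vertex. Given at most $10$ vertices of $U$, take the firm edges among them and, for each pair, at most two firm edges that show it is distinguished. These are at most $3\binom{10}{2}=135$ edges. A labeling that satisfies them restricts to a model of the given vertices. So $U$ is locally simple by Lemma~\ref{lem:erase}.

Let $a_v$, $b_v$, $a'_v$, $b'_v$ be the values of $a(v)$, $b(v)$, $a(\pi(v))$, $b(\pi(v))$ just before the batch of $v$. Then $2a'_v+b'_v\le2a_v+b_v$ and $\sum_va_v\le2|X|$. The sum $\sum_vb_v$ counts the pairs $(x,v)$ with $v$ in a later batch than $x$ and $v\pi(x)\in X$. It is therefore at most $\sum_xa'_x$. Combining these inequalities gives
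\[
\sum_va'_v+\sum_vb'_v\le4|X|.
\]
The first property follows because $w(X[U])=\sum_vb'_v$.

Write each edge as $xv$, where the batch of $x$ is not later than that of $v$. Call it \emph{exceptional} if one of $xv$, $\pi(x)v$, and $\pi(x)\pi(v)$ is erased. There are at most $|X|+\sum_va'_v+\sum_vb'_v\le5|X|$ exceptional edges.

For any other edge, the three pairs are all $\sim$ or all $\perp$. Indeed, $v$ does not distinguish $x$ and $\pi(x)$, and $\pi(x)$ does not distinguish $v$ and $\pi(v)$. So $\ell\circ\pi$ violates such an edge only if $\pi(x)\pi(v)$ is a firm edge violated by $\ell$. This gives the second property.
\end{proof}

\subsection{Properties of Models}

From now on, $U$ is locally simple and all vertices lie in $U$. A set is \emph{clean} if it contains no erased edge. Neighbors, connectivity, and components refer to firm $+$edges. A clean connected set is \emph{large} if it has at least $7$ vertices, and \emph{small} otherwise.

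A model of a clean set represents it as the line graph of a simple graph whose vertices are the labels. We use three classical facts.
\begin{itemize}
\item A graph is a line graph if all its induced subgraphs with at most $6$ vertices are line graphs (Beineke~\cite{Bei70}).
\item If a connected graph has such a representation with at least $5$ labels, then the representation is unique up to renaming labels (Whitney~\cite{Whi32}).
\item A representation of a line graph can be found in polynomial time~\cite{Rou73}.
\end{itemize}

\begin{claim}\label{clm:models}
Every set that contains at most one erased edge has a model. A large set has exactly one model, and a small set has at most two.
\end{claim}
\begin{proof}
Clean sets have models by Beineke's theorem. Suppose that $Z$ has a single erased edge $zx$ and no model. For each of the two signs that $zx$ could take, Beineke's theorem gives an obstruction on at most $6$ vertices. Both obstructions contain $z$ and $x$, since clean sets have models. Their union has at most $10$ vertices and no model, a contradiction.

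Seven distinct pairs need at least five labels, so Whitney's theorem applies to large sets.

Now let $Z$ be small and connected. By Whitney's theorem, we may assume that all its models use at most four labels. Fix $v\in Z$. A model splits the neighbors of $v$ into two classes, according to the label they share with $v$. This split determines the model. Indeed, once we know the holders of one label of a vertex $x$, the holders of its other label are $x$ and its remaining neighbors, and $Z$ is connected.

With at most four labels, each class is a clique with at most two vertices. If $v$ has at most two neighbors, there are at most two splits. If it has three neighbors, they induce a path, and if it has four, they induce a $4$-cycle. In both cases there are two splits.
\end{proof}

Let $R$ be a prefix of a run on $U$, and let $z$ be a candidate. For each large component $K$ of $R$, take a model of $K\cup\{z\}$. For each label of $z$ that is held in $K$, record the set of its holders in $K$. The recorded sets, over all large components, form the \emph{trace} $T_R(z)$.

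The trace does not depend on the chosen models. Either $z$ has no neighbor in $K$ and nothing is recorded, or $K\cup\{z\}$ is large and has a unique model. Also, distinct labels held in a large set have distinct sets of holders there. So we have the following, for candidates $z\ne x$ and any labeling that restricts to models of $R\cup\{z\}$ and $R\cup\{x\}$.
\begin{itemize}
\item[($*$)] The number of labels that $z$ and $x$ share and that are held in large components of $R$ equals $|T_R(z)\cap T_R(x)|$.
\end{itemize}
By Claim~\ref{clm:models}, the set $R\cup\{z,x\}$ has a model. Applying ($*$) to it shows that
\begin{equation}\label{eq:trace}
|T_R(z)\cap T_R(x)|\le1,\qquad\text{and}\qquad T_R(z)\cap T_R(x)=\emptyset\ \text{ if } z\perp x .
\end{equation}

Small components may have two models. The next claim shows that one choice suits all vertices at once.

\begin{claim}\label{clm:extend}
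Let $R^*$ be the set of all pivots of a run. One can find in polynomial time a model $\rho$ of $R^*$ with the following property. For every prefix $R$ and every candidate $z$ for $R$, the restriction $\rho|_R$ extends to a model of $R\cup\{z\}$.
\end{claim}
\begin{proof}
Use disjoint labels for different components of $R^*$. A large component gets its unique model. A small component $K$ gets a model that extends to a model of $K\cup S$ for every $S\subseteq U$ with $|S|\le2$. Such a model exists. Otherwise each of the at most two models of $K$ fails for some set $S$, and the union of $K$ with these sets has at most $10$ vertices and no model.

We claim that $\rho|_K$ extends to a model of $K\cup S$ whenever $K\subseteq R^*$ is connected, $|S|\le2$, and $K\cup S$ is clean. If $K$ lies in a small component, this holds by our choice. If $K$ is large, every model of $K\cup S$ restricts to $\rho|_K$. In the remaining case, enlarge $K$ to a connected set $K'\subseteq R^*$ with $7$ vertices. Then $K'\cup S$ has a model because $U$ is locally simple, and this model restricts to $\rho|_{K'}$.

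Now let $z$ be a candidate for $R$. Since $R\cup\{z\}$ has a model, $z$ has neighbors in at most two components of $R$. If there is no such component, give $z$ private labels. If there is exactly one, say $K$, extend $\rho|_K$ to $K\cup\{z\}$ and make any label of $z$ that is not held in $K$ private.

Suppose that $z$ has neighbors $s_1\in K_1$ and $s_2\in K_2$ in two components. Extend $\rho|_{K_1}$ to $K_1\cup\{z,s_2\}$. The label that $z$ shares with $s_2$ is not held in $K_1$. So the holders in $K_1$ of the other label $\gamma_1$ of $z$ are exactly the neighbors of $z$ in $K_1$. Define $\gamma_2$ in the same way for $K_2$, and give $z$ the labels $\gamma_1$ and $\gamma_2$.
\end{proof}

\subsection{Rounding}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $D_R(z)$ consist of the candidates $x$ such that $zx$ is firm and at least one of the following holds:
\begin{enumerate}
\item[(i)] $z$ and $x$ both have a neighbor in the same small component of $R$;
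\item[(ii)] $z\sim x$ and $T_R(z)\cap T_R(x)=\emptyset$.
\end{enumerate}

We first show that $z$ has at most $14$ hits. Let $R'$ be the prefix that ends with the last hit. Then $z$ is a candidate for $R'$. Fix a model $\varphi$ of $R'\cup\{z\}$.

At a hit that satisfies (i), the small component contains a holder of some label $\gamma\in\varphi(z)$. The holders of $\gamma$ form a clique, so in any prefix they lie in a single component. This component has at most $6$ vertices before the hit, grows at the hit, and never shrinks. So there are at most $6$ such hits for each of the two labels of $z$.

Consider a hit that appends $x$ to $R$ and satisfies only (ii). The label that $z$ and $x$ share in $\varphi$ is held in no large component of $R$, by ($*$). It is held in no small component, because (i) fails. So $x$ is the first pivot to hold this label, and there are at most two such hits.

By Lemma~\ref{lem:pivot}, we can find a run whose lost edges have weight at most $28\,w(X[U])$. Label the pivots by the model $\rho$ of Claim~\ref{clm:extend}. Label every other vertex $z$ by an extension of $\rho|_{R_z}$ to $R_z\cup\{z\}$, in which any label not held in $R_z$ is private. Call the result $\ell$. For every prefix $R$ and every vertex $v$ alive for $R$, the labeling $\ell$ restricts to a model of $R\cup\{v\}$.

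Let $e$ be a firm edge that is not lost. If it has type (T1), it is satisfied by the last observation. Let $e=zx$ have type (T2), and put $R=R_e$. Then neither (i) nor (ii) holds. If $z\sim x$, the traces intersect, so $z$ and $x$ share a label by ($*$). If $z\perp x$, they share no label held in a large component of $R$, by ($*$) and~\eqref{eq:trace}. They share none held in a small component, because (i) fails, and all other labels of $z$ are private. In both cases $e$ is satisfied.
\end{proof}

\subsection{Line Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Regard the edges of the input graph as $+$edges and its non-edges as $-$edges. We seek a cheapest $2$-labeling with pairwise different label sets. In the deletion problem, it must also satisfy every $-$edge.

Allow only such labelings in the local distributions, and take $k=45$. As in Lemma~\ref{lem:erase}, $|X|$ is at most $45$ times the optimum and $V$ is locally simple. In the deletion problem, all $-$edges are firm.

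Compute $\ell$ as in the proof of Lemma~\ref{lem:round}, with $U=V$ and unit weights. For each vertex $z$ that is not a pivot, replace every label of $z$ that is held in a small component of $R_z$ by a private label. Call the result $\ell'$.

This change violates at most $12$ edges between $z$ and $R_z$. A firm $+$edge $e$ of type (T2) that is not lost stays satisfied. Indeed, its common label is held in a large component of $R_e$, and hence of every longer prefix. Each vertex that is not a pivot has an erased edge to a pivot, so there are at most $|X|$ such vertices. The cost of $\ell'$ is therefore at most $(1+28+12)|X|$, which is at most $1845$ times the optimum.

It remains to check that $\ell'$ is feasible. The endpoints of an edge $e$ of type (T1) have different label sets, and these are disjoint if $e$ is a firm $-$edge. This holds under $\ell$, and making labels private preserves it. The endpoints of an edge $e$ of type (T2) can share only labels held in large components of $R_e$. By ($*$) and~\eqref{eq:trace}, applied to $\ell$, they share at most one such label, and none if $e$ is a firm $-$edge.
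\end{proof}

\begin{remark}\label{rem:hard}
\normalfont
The problem with $p=2$ is at least as hard to approximate as \cc, and is therefore APX-hard~\cite{CGW05}. Given an instance on $n$ vertices, add for each $v$ a set $K_v$ of $n^2$ new vertices. Make all edges inside $K_v\cup\{v\}$ positive and all other new edges negative. Every clustering yields a $2$-labeling of the same cost.

Conversely, take a $2$-labeling of cost $c$. If $c\ge n^2/2$, every clustering costs at most $c$. Otherwise each $K_v$ contains a vertex on no violated edge. That vertex shares with $v$ a label that no other original vertex holds. Removing these labels leaves a clustering of the original vertices of cost at most $c$.
\end{remark}

\section{Details of Pivot Selection}\label{sec:details}

It remains to prove Lemmas~\ref{lem:pivot} and~\ref{lem:cells}.

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
For $z\in U$, let $d_z$ be the total weight of the vertices of $U$ joined to $z$ by erased edges. Then $\sum_zw_zd_z=2\,w(X[U])$. Let $R$ be the current sequence, and suppose that its set $C$ of candidates is nonempty. For $r\in C$, define
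\[
\mathrm{loss}(r)=\sum_{z\in C:\ zr\in X}w_z\,w(D_R(z)),\qquad
\mathrm{gain}(r)=\sum_{z\in C:\ r\in D_R(z)}w_zd_z .
\]
Exchanging the order of summation gives
\[
\sum_{r\in C}w_r\,\mathrm{loss}(r)\le\sum_{z\in C}w_zd_z\,w(D_R(z))=\sum_{r\in C}w_r\,\mathrm{gain}(r).
\]
So some $r\in C$ has $\mathrm{loss}(r)\le\mathrm{gain}(r)$, and we append it.

The vertices $z$ with $R_z=R$ are exactly the candidates with $zr\in X$. Hence the weight of the lost edges is at most the sum of the losses over all steps. A vertex $z$ contributes $w_zd_z$ to the gain once for each of its hits. So the gains sum to at most $c\sum_zw_zd_z=2c\cdot w(X[U])$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
We perform a run on $U$ with unit weights and maintain a partition of $U$ into cells, starting with the single cell $U$. Let $D_R(z)$ be the set of candidates $x$ in the cell of $z$ with $x\perp z$. When a pivot $r$ with $D_R(r)\ne\emptyset$ is appended to $R$, we split its cell $C$ in two. The \emph{far} part is $\{u\in C:u\perp r\}$, and the \emph{near} part is the rest. The partition depends only on $R$, so this is a rule.

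Follow a chain of splits from $U$ down to some cell. Let $r_1,r_2,\dots$ be the pivots that cause these splits. For each $i$, choose $b_i\in D_R(r_i)$, where $R$ is the prefix just before $r_i$. For $i<j$, the vertices $r_j$ and $b_j$ are alive after $r_i$ is appended, and they lie in the part that the chain takes at split $i$.

Hence the pivots at which the chain takes the far part are pairwise $\perp$. They all satisfy $r_i\sim r_0$, so there are at most $p$ of them by Lemma~\ref{lem:ladder}. If the chain takes the near part at split $i$, then $r_i\sim b_j$ for all $j>i$. The pairs $(r_i,b_i)$ at these splits form a ladder, so there are fewer than $L$ of them. Every chain thus has length less than $L+p$, and there are at most $2^{L+p}$ cells.

At a hit for $z$ with pivot $r$, we have $z\in D_R(r)$. So the cell of $z$ is split, and $z$ goes to the far part. Thus $z$ has at most $p$ hits, and Lemma~\ref{lem:pivot} gives a run with at most $2p\,|X[U]|$ lost edges.

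Finally, let $e$ be a firm $-$edge inside a final cell. It cannot have type (T1). If it did, then when its first endpoint $r$ became a pivot, the other endpoint would lie in $D_R(r)$, and the split would separate them. So $e=zx$ has type (T2). Since $x\perp z$ and both lie in the same cell, we have $x\in D_{R_z}(z)$. Hence $e$ is lost.
\end{proof}

\end{document}
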